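\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\hrn}{H^1(\rn)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Normalized ground states to weakly cooperative systems]{Normalized ground states to weakly cooperative Schr\"odinger systems: compactness and sharp conditions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
-\Delta u_j+\lambda_ju_j=\partial_jF(u),\qquad \int_{\rn}u_j^2\,dx=a_j^2,\qquad j\in\{1,\dots,M\},
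\]
in the $L^2$-subcritical and $L^2$-critical regimes. No algebraic form is imposed on $F$, and the supermodularity inequality is required only when one of its two arguments is small. For all $N$ and $M$ we prove that the energy attains its infimum over the product of the $L^2$ balls, and we characterize the compactness of the minimizing sequences. This yields ground states under optimal bounds on the masses. For $N\ge5$ we find the exact range of powers that guarantees positive Lagrange multipliers. Counterexamples show the sharpness of the results, and one of them answers a question of Garrisi and Gou in the negative.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Given $N\ge1$, $M\ge2$, and $a\in]0,\infty[^M$, we seek $(\lambda,u)\in\R^M\times\hrn^M$ such that
\begin{equation}\label{e-main}
\begin{cases}
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\\
\int_{\rn}u_j^2\,dx=a_j^2
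\end{cases}
\quad j\in\{1,\dots,M\}.
\end{equation}
Such pairs give the standing waves of coupled Schr\"odinger equations in which the mass of each component is conserved, as happens for mixtures of condensates. They correspond to the critical points of
\[
J(u):=\int_{\rn}\frac12|\nabla u|^2-F(u)\,dx\quad\text{on}\quad\cS:=\{u\in\hrn^M : |u_j|_2=a_j\text{ for all }j\}.
\]
Following \cite{BM,MS,Sch}, we also use
\[
\cD=\cD(a):=\{u\in\hrn^M : |u_j|_2\le a_j\text{ for all }j\},\qquad m(a):=\inf_{\cD(a)}J.
\]
A \emph{minimizer} is a minimizer of $J|_{\cD}$, and a \emph{ground state} is a minimizer that lies in $\cS$.

Let $2_\#:=2+4/N$ and, if $N\ge3$, $2^*:=2N/(N-2)$. Our growth assumptions are those of \cite{Sch}.
\begin{itemize}
\item[(F0)] $F\in\cC^1(\R^M)$. If $N=1$, $|\nabla F(s)|\le S|s|$ on $[-1,1]^M$. If $N=2$, $|\nabla F(s)|\le S_b(|s|+e^{b|s|^2}-1)$ for every $b>0$. If $N\ge3$, $|\nabla F(s)|\le S(|s|+|s|^{2^*-1})$.
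\item[(F1)] $\eta_\infty:=\limsup_{|s|\to\infty}F(s)/|s|^{2_\#}<\infty$.
\item[(F2)] $F(s)=o(|s|^2)$ as $s\to0$.
\end{itemize}
Write $\vee$ and $\wedge$ for the componentwise maximum and minimum. The structural assumption is the following.
\begin{itemize}
\item[(C)] $F$ is even in each variable, and for every $R>0$ there exists $\delta>0$ such that, for all $s\in[0,R]^M$ and $t\in[0,\delta]^M$,
\begin{equation}\label{e-super}
F(s\vee t)+F(s\wedge t)\ge F(s)+F(t).
\end{equation}
\end{itemize}
We call $F$ \emph{supermodular} if \eqref{e-super} holds for all $s,t\in[0,\infty[^M$. This is the usual notion of cooperativity, and it is much stronger than (C). As for the masses, we ask that $a$ be interior to the set where $m$ is finite:
\begin{equation}\label{e-fin}
m(\theta a)>-\infty\quad\text{for some }\theta>1.
\end{equation}
Let $C_*$ be the best constant in $|w|_{2_\#}^{2_\#}\le C_*|w|_2^{4/N}|\nabla w|_2^2$. Then \eqref{e-fin} follows from the condition $2\eta_\infty C_*|a|^{4/N}<1$ of \cite{Sch}, so it is automatic if $\eta_\infty\le0$.

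Let $e_1,\dots,e_M$ be the standard basis of $\R^M$. For $I\subset\{1,\dots,M\}$ and $s\in\R^M$ put $s_I:=\sum_{j\in I}s_je_j$, and call $I$ \emph{proper} if $I$ and $I^c$ are both nonempty. Set
\[
F_j(t):=F(te_j),\qquad\eta_j:=\liminf_{t\to0}\frac{F_j(t)}{|t|^{2_\#}},\qquad\eta_0:=\liminf_{s\to0}\frac{F(s)}{|s|^{2_\#}}\le\min_j\eta_j.
\]
Some statements involve one of the following conditions; the last two refer to a given index $j$.
\begin{itemize}
\item[(S)] There exists $\delta>0$ such that $F(s)>F(s_I)+F(s_{I^c})$ for all $s\in]0,\delta]^M$ and all proper $I$.
\item[(P)] $\liminf_{t\to0^+}F_j'(t)/t^{N/(N-2)}>0$.
\item[(L)] For every $R>0$ there exists $L>0$ such that $|\partial_jF(s)-\partial_jF(t)|\le L|s-t|$ whenever $|s|,|t|\le R$ and $s_j=t_j$.
\end{itemize}

T. Cazenave \& P.-L. Lions \cite{CL} and P.-L. Lions \cite{Lions} reduced the compactness of minimizing sequences to a continuum of strict subadditivity inequalities. With one constraint these follow by scaling. With several constraints, the general results rest on rearrangements. H. Hajaiej \cite{Haj} obtained symmetric minimizers for a class of supermodular $F$. M. Shibata \cite{Shi} introduced the coupled rearrangement and proved compactness for $M=2$ and $F(s)=G(s_1^2,s_2^2)$, assuming that $\nabla G$ is nondecreasing and subcritical, that (S) holds, and that the scalar levels are negative for all masses; see also \cite{GJ,Iko}. D. Garrisi \& T. Gou \cite{GG} treated power nonlinearities with $L^2$-critical self-interaction for $N\le4$, and left the case $N\ge5$ open.

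The closest work to ours is J. Schino's \cite[Theorem 1.5]{Sch} (we use the numbering of the arXiv version). It concerns the two forms
\begin{align}
F(s)&=\sum_jF_j(s_j)+\sum_\ell\prod_j\widetilde F_{\ell,j}(s_j),\label{e-forma}\\
F(s)&=\sum_jF_j(s_j)+\sum_{i<j}\widetilde F_{i,j}(s_i)\widetilde F_{j,i}(s_j),\label{e-formb}
\end{align}
where all the functions of one variable are even, of class $\cC^1$, zero at $0$, and nondecreasing on $[0,\infty[$. Both forms are supermodular and satisfy (L). For \eqref{e-formb}, existence and compactness are proved when $\eta_0=\infty$ and the factors are positive away from $0$, which gives (S). For \eqref{e-forma}, a ground state is asserted when $N\le4$ or (P) holds for all $j$, provided that
\begin{equation}\label{e-old}
2\eta_0C_*M^{2/N}\min_ja_j^{4/N}>1.
\end{equation}
When $N\ge5$, the positivity of the multipliers is derived from (P) in \cite{BJ,DHZ,Sch}. Y. Deng, Q. He \& X. Zhong \cite{DHZ} suggest that it may fail otherwise.

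Our first result has no restriction on $N$ or $M$ and needs no lower bound on $F$ near the origin beyond (F2).

\begin{Th}\label{T-1}
Assume (F0)--(F2), (C), and \eqref{e-fin}.
\begin{itemize}
\item[(a)] Minimizers exist and $m(a)=\inf_{\cS}J$. Each minimizer $u$ solves the differential equations in \eqref{e-main} with some $\lambda\in[0,\infty[^M$, and each $u_j$ vanishes either identically or nowhere. If $F$ is supermodular, the Schwarz rearrangement $(|u_1|^*,\dots,|u_M|^*)$ is a minimizer too.
\item[(b)] All minimizing sequences of $J|_{\cD}$ are relatively compact in $\hrn^M$ up to translations if and only if every minimizer lies in $\cS$ and
\begin{equation}\label{e-bind}
m(a)<m(a_I)+m(a_{I^c})\quad\text{for every proper }I.
\end{equation}
\end{itemize}
\end{Th}

The point is that a minimizing sequence never splits into two nontrivial profiles which have a component in common. If it did, the maximum of the two profiles, placed far apart, would be again a constrained minimizer, hence of class $\cC^1$; but a suitable translation gives it a corner. The idea that a cut-and-paste of minimizers has to be smooth is borrowed from the symmetry proofs of O. Lopes \cite{Lop} and M. Mari\c s \cite{Mar}. Since only the tails interact, (C) suffices, whereas the rearrangement inequalities need \eqref{e-super} everywhere.

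\begin{Th}\label{T-2}
Assume (F0)--(F2), (C), and \eqref{e-fin}. Suppose that each $j$ satisfies one of the following.
\begin{itemize}
\item[(A)] $F_j\ge0$ near $0$ and $\limsup_{t\to0}F_j(t)/|t|^{2_\#}=\infty$.
\item[(B)] $N\le4$, $F_j$ is nondecreasing in a right neighbourhood of $0$, and $m(a)<m(a-a_je_j)$.
\end{itemize}
Then every minimizer is a ground state, and \eqref{e-main} has a ground state with positive components and negative energy. If (S) holds as well, all minimizing sequences are relatively compact up to translations. The inequality in (B) holds whenever
\begin{equation}\label{e-new}
2\eta_jC_*a_j^{4/N}>1.
\end{equation}
\end{Th}

\begin{Cor}\label{C-1}
Assume (F0)--(F2), (C), and \eqref{e-fin}. If $N\le4$ and each $F_j$ is nondecreasing in a right neighbourhood of $0$, then all minimizing sequences are relatively compact up to translations if and only if \eqref{e-bind} holds.
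\end{Cor}

Note that (A) follows from $\eta_0=\infty$ and, when $N\ge5$, from (P). Thus Theorem \ref{T-2} covers both forms \eqref{e-forma} and \eqref{e-formb}, with \eqref{e-new} in place of \eqref{e-old}, and it does not need (P). Concerning the multipliers, we have the following.

\begin{Th}\label{T-3}
Assume (F0)--(F2), (C), and \eqref{e-fin}, and let $u$ be a minimizer with $u_j\ne0$. Then $\lambda_j>0$ in each of these cases.
\begin{itemize}
\item[(a)] $N\le4$ and $F_j$ is nondecreasing in a right neighbourhood of $0$.
\item[(b)] $N\ge5$ and (P) holds.
\item[(c)] (L) holds, $F_j\ge0$ near $0$, and $\limsup_{t\to0}F_j(t)/|t|^{2+4/(N+2)}=\infty$.
\end{itemize}
\end{Th}

Cases (a) and (b) come from classical Liouville theorems, as in \cite{BJ,Iko,Sch}. Case (c) has a variational proof, and it allows higher powers than (P) when $N\ge7$. The last theorem shows that these results are sharp.

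\begin{Th}\label{T-4}
Let $M=2$. In each item, $F$ is even in each variable and (F0)--(F2) and \eqref{e-fin} hold.
\begin{itemize}
\item[(a)] For all $N\ge1$ and $\eta>0$ there exists $F$ of the form \eqref{e-forma}, satisfying (S), $\eta_\infty=0$, $\eta_1=\infty$, and $\eta_0=\eta_2=\eta$, which has no ground state if $2\eta C_*a_2^{4/N}\le1$.
\item[(b)] Let $N\ge5$, $\nu_1,\nu_2,\beta>0$, $r_1,r_2>1$, $2_\#-\frac1{8N}\le r_1+r_2<2_\#$, and
\[
F(s)=\frac{\nu_1}{2_\#}|s_1|^{2_\#}+\frac{\nu_2}{2_\#}|s_2|^{2_\#}+\beta|s_1|^{r_1}|s_2|^{r_2}.
\]
There exists $\Lambda\ge1$ such that, if $|a|$ is small and $a_2>\Lambda a_1$, there is no ground state and
\[
m(a)=m(a_1,\Lambda a_1)<0=m(a_1,0)+m(0,a_2).
\]
\item[(c)] For every $N\ge5$ there exist $F$ of the form \eqref{e-forma} with $\eta_\infty=0$, and $a$ satisfying \eqref{e-new} for $j=1,2$, for which there is no ground state.
\item[(d)] Let $N\ge5$, $2+\frac2{N-2}<p<2_\#$, and $p\ge2+\frac4{N+2}$. There exist $a$ and $F$ of the form \eqref{e-forma}, with $\eta_0=\infty$, $\eta_\infty=0$, and $F_2(t)=c|t|^p$, such that ground states exist and all of them have $\lambda_2=0$.
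\item[(e)] Let $N=1$. For every $a$ there exists $F$ with $\eta_0=\infty$, $\eta_\infty=0$, and $F(s)>F(s_1,0)+F(0,s_2)$ whenever $s_1s_2\ne0$, such that $m(a)$ is not attained.
\end{itemize}
\end{Th}

By (a), the bound \eqref{e-new} is optimal. Taking $N\le4$ and $a_1=a_2$ in (a), we also see that \cite[Theorem 1.5 (a)]{Sch} fails in general with the factor $M^{2/N}$ in \eqref{e-old}. Its proof uses that the scalar levels are negative, which \eqref{e-old} does not ensure.

Item (b) answers the question of \cite{GG} in the negative. Items (b) and (c) show that the restriction $N\le4$ cannot be removed from Corollary \ref{C-1} and from (B). By (d) and Theorem \ref{T-3}, if $N\ge5$ and $F_j(t)=c|t|^p$ with $2<p<2_\#$, then $\lambda_j>0$ is guaranteed in the class \eqref{e-forma} exactly when
\[
p\le2+\frac2{N-2}\quad\text{or}\quad p<2+\frac4{N+2}.
\]
Finally, (e) shows that (C) cannot be replaced with the mere attractiveness of the coupling. We do not treat masses on the boundary of $\{m>-\infty\}$, and we do not know whether the coupling in (d) can be taken to be a product of powers.

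Here is an example that satisfies (C) without being supermodular in general. Subject to (F0)--(F2), let
\[
F(s)=\sum_jF_j(s_j)+\sum_{i<j}h_{ij}(|s_is_j|),
\]
where each $F_j$ is even and each $h_{ij}$ is convex and nondecreasing in a right neighbourhood of $0$, and arbitrary elsewhere. For the term $h_{ij}$, \eqref{e-super} is trivial if $(s_i,s_j)$ and $(t_i,t_j)$ are ordered. Otherwise all four products are at most $R\delta$, and in that range $\partial_x[h_{ij}(xy)]=yh_{ij}'(xy)$ is nondecreasing in $y$. This covers competing couplings such as $|s_1s_2|^r-|s_1s_2|^{r'}$ with $1<r<r'$.

\subsection{Notations and structure of the paper}
The norm of $L^p(\rn)$ is $|\cdot|_p$. We put $\mu(u):=(|u_j|_2^2)_j$, $a^2:=(a_j^2)_j$, and $v^y:=v(\cdot-y)$. Inequalities between vectors are meant componentwise. The positive constants $c$ and $C$ may change from line to line.

Theorem \ref{T-1} is proved in Section \ref{S-min}. Theorems \ref{T-2} and \ref{T-3} and Corollary \ref{C-1} are proved in Section \ref{S-gs}, and Theorem \ref{T-4} in Section \ref{S-sharp}.

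\section{Minimizers over \texorpdfstring{$\cD$}{D}}\label{S-min}

In this section and the next we assume (F0)--(F2), (C), and \eqref{e-fin}. The lemmas of this section and the proof of Theorem \ref{T-1} (a) allow some entries of $a$ to vanish, so they apply to $a_I$. By (F0), $J$ is of class $\cC^1$. Neither $J$ nor $\mu$ changes if $u_j$ is replaced with $|u_j|$. The first lemma does not use (C).

\begin{Lem}\label{L-basic}
\begin{itemize}
\item[(i)] $J|_{\cD}$ is coercive and bounded from below.
\item[(ii)] If $\sum_{k=1}^K\mu(u^k)\le a^2$, then $\sum_{k=1}^KJ(u^k)\ge m(a)$. In particular, $m(a)\le m(a_I)+m(a_{I^c})$.
\item[(iii)] For every $u\in\cD$ there exist $u^n\in\cS$ with $J(u^n)\to J(u)$ and $\nabla u^n\to\nabla u$ in $L^2$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Let $t=\theta^{2/N}$ and $u\in\cD$. Then $u(\cdot/t)\in\cD(\theta a)$ and
\[
J(u)=t^{-N}J\bigl(u(\cdot/t)\bigr)+\tfrac12(1-t^{-2})|\nabla u|_2^2\ge t^{-N}m(\theta a)+\tfrac12(1-t^{-2})|\nabla u|_2^2.
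\]

(ii) Fix $\chi\in\cC_c^\infty(\rn)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball $B_1$. Translate the functions $\chi(\cdot/n)u^k$ so that their supports are disjoint. Their sum lies in $\cD$, and its energy tends to $\sum_kJ(u^k)$.

(iii) Add to $\chi(\cdot/n)u$ a translate of $c^nn^{-N/2}\chi(\cdot/n)$ with disjoint support, where the bounded vectors $c^n\in\R^M$ are chosen so that the sum lies in $\cS$. The gradient of the added term tends to $0$ in $L^2$, and its energy tends to $0$ by (F2).
\end{proof}

Let $(u^k)$ be a finite or countable family with $\sum_k\mu(u^k)\le a^2$. By (ii), the negative terms of $\sum_kJ(u^k)$ are summable and $\sum_kJ(u^k)\ge m(a)$. We call the family \emph{optimal} if equality holds. A minimizer is an optimal family with one member.

\begin{Lem}\label{L-reg}
Let $u$ be a member of an optimal family. Then $-\Delta u_j+\lambda_ju_j=\partial_jF(u)$ for all $j$, with $\lambda\in[0,\infty[^M$. Moreover, $u\in W^{2,p}(\rn)^M$ for all $p\in[2,\infty[$, so $u$ is of class $\cC^1$ and tends to $0$ at infinity. Each $u_j$ vanishes either identically or nowhere. If $u\ge0$, there exists $\delta>0$ such that
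\begin{equation}\label{e-tail}
\partial_jF(u)\ge F_j'(u_j)\quad\text{in }\{u_j<\delta\}.
\end{equation}
\end{Lem}
\begin{proof}
Replacing $u$ with another function in the family, we see that $u$ minimizes $J$ over $\{v:\mu(v)\le\mu(u)\}$. If $u_j\ne0$, this gives the $j$-th equation, and comparison with $tu_j$, $t<1$, gives $\lambda_j\ge0$. If $u_j=0$, then $\partial_jF(u)=0$ by evenness, and we set $\lambda_j=0$.

We have $\nabla F(u)\in L^p$ for all $p\in[2,\infty[$. This is clear if $N=1$, follows from the Trudinger--Moser inequality if $N=2$, and follows from the Brezis--Kato iteration \cite{BK} if $N\ge3$ (test the system with $u\min\{|u|,n\}^{2\alpha}$). Hence $u\in W^{2,p}$.

For the remaining claims we may assume $u\ge0$. Take $R>|u|_\infty$ and $\delta$ as in (C). If $s\in[0,R]^M$, $s_j<\delta$, and $h>0$ is small, then \eqref{e-super} with $t=(s_j+h)e_j$ reads
\[
F(s+he_j)-F(s)\ge F_j(s_j+h)-F_j(s_j).
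\]
This gives \eqref{e-tail}. Since $|F_j'(t)|\le C|t|$ near $0$ and $u$ is bounded, we obtain $-\Delta u_j+Cu_j\ge0$ in $\rn$. The strong maximum principle concludes the proof.
\end{proof}

\begin{Lem}\label{L-lattice}
Let $u,v\ge0$ be two members of an optimal family. If $|y|$ is large, then
\begin{equation}\label{e-point}
F(u\vee v^y)+F(u\wedge v^y)\ge F(u)+F(v^y)\quad\text{in }\rn,
\end{equation}
and the family remains optimal when $u,v$ are replaced with $u\vee v^y$, $u\wedge v^y$.
\end{Lem}
\begin{proof}
Take $R>|u|_\infty+|v|_\infty$ and $\delta$ as in (C). If $|y|$ is large, at every point at least one of $u$ and $v^y$ lies in $[0,\delta]^M$, whence \eqref{e-point}. For $f,g\in\hrn$ we have, almost everywhere,
\[
(f\vee g)^2+(f\wedge g)^2=f^2+g^2,\qquad|\nabla(f\vee g)|^2+|\nabla(f\wedge g)|^2=|\nabla f|^2+|\nabla g|^2.
\]
So the replacement preserves the total masses and does not increase the total energy.
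\end{proof}

\begin{Lem}\label{L-key}
In an optimal family $(u^k)$, for each $j$ there is at most one $k$ with $u_j^k\ne0$. Moreover, there exists a minimizer $w$ with $\mu(w)=\sum_k\mu(u^k)$.
\end{Lem}
\begin{proof}
We may assume that all members are nonnegative. Suppose that two of them, $u$ and $v$, satisfy $u_j\ne0$ and $v_j\ne0$. Fix a unit vector $\xi\in\rn$ and put $\phi(t):=u_j(t\xi)$, $\psi(t):=v_j(-t\xi)$. By Lemma \ref{L-reg}, these functions are positive, of class $\cC^1$, and tend to $0$ at infinity. Hence there are arbitrarily large $r$ with $\phi'(r)<0$ and $\phi(r)<\psi(0)$. For such an $r$, let $\rho>0$ be the largest number with $\psi(\rho)=\phi(r)$. Then $\psi'(\rho)\le0$.

Let $y:=(r+\rho)\xi$. If $r$ is large, Lemmas \ref{L-lattice} and \ref{L-reg} show that $u\vee v^y$ is of class $\cC^1$. On the other hand,
\[
(u_j\vee v_j^y)(t\xi)=\max\{\phi(t),\psi(r+\rho-t)\}.
\]
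At $t=r$ the two functions on the right have the same value, and their derivatives are $\phi'(r)<0$ and $-\psi'(\rho)\ge0$. Their maximum is not differentiable there, a contradiction.

Thus there are at most $M$ nonzero members. For any two of them, $u\wedge v^y=0$ and $u\vee v^y=u+v^y$, so Lemma \ref{L-lattice} merges them into one. After finitely many steps we obtain $w$. If there is no nonzero member, then $m(a)=0$ and we take $w=0$.
\end{proof}

The next lemma is a form of the concentration-compactness principle \cite{Lions}.

\begin{Lem}\label{L-prof}
Let $u^n$ be a minimizing sequence of $J|_{\cD}$. Along a subsequence, there exist an optimal family $(u^k)$ and points $y_n^k\in\rn$ such that $u^n(\cdot+y_n^k)\rightharpoonup u^k$ in $\hrn^M$ and
\begin{equation}\label{e-usc}
\limsup_n\int_{\rn}F(u^n)\,dx\le\sum_k\int_{\rn}F(u^k)\,dx.
\end{equation}
\end{Lem}
\begin{proof}
The sequence is bounded by Lemma \ref{L-basic}. Let $\Omega_z:=z+[0,1[^N$ for $z\in\mathbb Z^N$. For each $n$ choose $z_n^1,z_n^2,\dots$ successively, so that $z_n^i$ maximizes $\int_{\Omega_z}|u^n|^2\,dx$ among the $z$ not yet chosen. Each cube other than the first $K$ carries mass at most $|a|^2/K$. Summing the inequality
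\[
\int_{\Omega_z}|u|^{2_\#}\,dx\le C\Bigl(\int_{\Omega_z}|u|^2\,dx\Bigr)^{2/N}\int_{\Omega_z}|\nabla u|^2+|u|^2\,dx,
\]
we find that the integral of $|u^n|^{2_\#}$ outside the first $K$ cubes is at most $CK^{-2/N}$.

Along a diagonal subsequence, each difference $z_n^i-z_n^l$ is either eventually constant or divergent. The first alternative defines an equivalence relation on the indices. Choose one sequence $y_n^k$ from each class. We may assume that $u^n(\cdot+y_n^k)\to u^k$ weakly in $H^1$, in $L^{2_\#}_{\mathrm{loc}}$, and almost everywhere. Any finitely many balls of fixed radius centred at the points $y_n^k$ are eventually disjoint. Therefore
\[
\sum_k\mu(u^k)\le a^2,\qquad\sum_k|\nabla u^k|_2^2\le\liminf_n|\nabla u^n|_2^2,
\]
and, by Fatou's lemma, $\sum_k\int\Phi(u^k)\,dx\le\liminf_n\int\Phi(u^n)\,dx$ for every continuous $\Phi\ge0$. The first $K$ cubes eventually lie in finitely many such balls, so $\lim_n|u^n|_{2_\#}^{2_\#}=\sum_k|u^k|_{2_\#}^{2_\#}$.

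By (F1) and (F2), for every $\eps>0$ there exists $C_\eps$ such that $\Phi(s):=\eps|s|^2+C_\eps|s|^{2_\#}-F(s)\ge0$. This choice gives \eqref{e-usc} up to an error $\eps|a|^2$, and $\eps$ is arbitrary. Hence $\sum_kJ(u^k)\le m(a)$, and the family is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
(a) Minimizers exist by Lemmas \ref{L-prof} and \ref{L-key}. Their properties are in Lemma \ref{L-reg}, and $m(a)=\inf_{\cS}J$ by Lemma \ref{L-basic} (iii). If $F$ is supermodular, then $\int F(u)\,dx\le\int F(|u_1|^*,\dots,|u_M|^*)\,dx$ by \cite[Theorem 1]{BH}. The last claim follows from this and the P\'olya--Szeg\H o inequality.

(b) Suppose that every minimizer lies in $\cS$ and that \eqref{e-bind} holds. Given a minimizing sequence, take the family of Lemma \ref{L-prof} and discard its zero members. By Lemma \ref{L-key}, $\sum_k\mu(u^k)=a^2$. If there were at least two members, the set $I:=\{j:u_j^1\ne0\}$ would be proper, and
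\[
m(a)=J(u^1)+\sum_{k\ge2}J(u^k)\ge m(a_I)+m(a_{I^c}),
\]
against \eqref{e-bind}. So there is exactly one member $u^1$. It lies in $\cS$ and $J(u^1)=m(a)$. Then $\limsup_n|u^n|_2\le|u^1|_2$, and \eqref{e-usc} gives $\limsup_n|\nabla u^n|_2\le|\nabla u^1|_2$. Hence $u^n(\cdot+y_n^1)\to u^1$ strongly.

Conversely, assume compactness. Let $u$ be a minimizer and $u^n$ as in Lemma \ref{L-basic} (iii). Along a subsequence, $u^n(\cdot+z_n)\to w\in\cS$, so $\nabla u(\cdot+z_n)\to\nabla w\ne0$ in $L^2$. Thus $z_n$ is bounded, $w$ is a translate of $u$, and $u\in\cS$.

Suppose finally that $m(a)=m(a_I)+m(a_{I^c})$ for a proper $I$. By (a), the two levels on the right are attained at some $u,v\ge0$, which form an optimal family. By Lemma \ref{L-lattice}, $u+v^y$ is a minimizer for all large $|y|$. It lies in $\cS$, so $u,v\ne0$. Letting $|y|\to\infty$ we get a minimizing sequence that is not relatively compact up to translations, a contradiction.
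\end{proof}

\section{Ground states and Lagrange multipliers}\label{S-gs}

We first estimate the energy gained by a small, spread-out bump.

\begin{Lem}\label{L-bump}
There exist $c_1,c_2>0$, depending only on $N$, with the following property. If $F_j\ge0$ on $[0,t]$ and $\omega:=F_j(t)/t^2>0$, then there exists $w\in\hrn$ such that
\[
|w|_2^2=c_1t^2\omega^{-N/2}\quad\text{and}\quad J(we_j)\le-c_2\omega|w|_2^2.
\]
\end{Lem}
\begin{proof}
Let $\chi$ be as in Lemma \ref{L-basic} and $w:=t\chi(\cdot/R)$. Then $J(we_j)\le t^2R^N(\frac12R^{-2}|\nabla\chi|_2^2-|B_1|\omega)$. Choose $R^{-2}=|B_1|\omega/|\nabla\chi|_2^2$.
\end{proof}

Next we bound the cost of removing mass from a component whose multiplier vanishes. We use an inner variation because $\partial_jF$ need not be Lipschitz continuous in $s_j$.

\begin{Lem}\label{L-inner}
Let $u$ be a minimizer with $u_j\ne0$ and $\lambda_j=0$, and assume (L). There exists $C>0$ such that for every small $\sigma>0$ there is $v\in\hrn^M$ with $\mu(v)=\mu(u)-\sigma e_j$ and $J(v)\le J(u)+C\sigma^2$.
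\end{Lem}
\begin{proof}
Let $j=1$ and write $u=(u_1,\hat u)$. Choose $X\in\cC_c^\infty(\rn,\rn)$ with $\int u_1X\cdot\nabla u_1\,dx<0$. For small $|\eps|$, $\Psi_\eps:=\mathrm{id}+\eps X$ is a diffeomorphism. Put $v^\eps:=(u_1\circ\Psi_\eps,\hat u)$.

The change of variables $y=\Psi_\eps(x)$ shows that $|v_1^\eps|_2^2$ and $|\nabla v_1^\eps|_2^2$ are smooth functions of $\eps$. The former has a negative derivative at $0$. Since $u$ is of class $\cC^1$, we may differentiate first and then change variables to get
\[
\frac d{d\eps}\int_{\rn}F(v^\eps)\,dx=\int_{\rn}\partial_1F\bigl(u_1,\hat u\circ\Psi_\eps^{-1}\bigr)\,\nabla u_1\cdot(X\circ\Psi_\eps^{-1})\det D\Psi_\eps^{-1}\,dy.
\]
By (L), this is Lipschitz continuous in $\eps$. Hence $\eps\mapsto J(v^\eps)$ has a Lipschitz continuous derivative. As $u_1\in H^2(\rn)$, its value at $0$ is $J'(u)(X\cdot\nabla u_1,0)$, which vanishes because $\lambda_1=0$. So $J(v^\eps)\le J(u)+C\eps^2$. It remains to choose $\eps=O(\sigma)$ with $|v_1^\eps|_2^2=|u_1|_2^2-\sigma$.
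\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3}]
We may assume $u\ge0$, so that $u_j>0$. Suppose that $\lambda_j=0$.

In cases (a) and (b), \eqref{e-tail} gives $-\Delta u_j\ge F_j'(u_j)\ge0$ for large $|x|$. Let $U(r)$ be the mean of $u_j$ over $\{|x|=r\}$. Then $\Phi(r):=-r^{N-1}U'(r)$ is eventually nondecreasing. It is eventually positive, since $0<U\to0$. For large $r$ we obtain
\[
U(r)\ge\Phi(r)\int_r^\infty\rho^{1-N}\,d\rho.
\]
This is impossible if $N\le2$. If $N\in\{3,4\}$, it gives $U\ge cr^{2-N}$, which contradicts $u_j\in L^2(\rn)$. In case (b), let $q:=N/(N-2)$. Jensen's inequality yields $\Phi'\ge cr^{N-1}U^q\ge c\Phi^q/r$, so $(\Phi^{1-q})'\le-c/r$. This contradicts $\Phi>0$.

In case (c), take $t_n\to0^+$ with $F_j(t_n)/t_n^{2+4/(N+2)}\to\infty$. Let $\omega_n$ and $w_n$ be given by Lemma \ref{L-bump}, and put $\sigma_n:=|w_n|_2^2$. Then
\[
\frac{\omega_n}{\sigma_n}=\frac1{c_1}\Bigl(\frac{F_j(t_n)}{t_n^{2+4/(N+2)}}\Bigr)^{(N+2)/2}\to\infty.
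\]
Since $\omega_n\to0$ by (F2), also $\sigma_n\to0$. Lemmas \ref{L-inner} and \ref{L-basic} (ii) give $m(a)\le m(a)+C\sigma_n^2-c_2\omega_n\sigma_n$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Let $u$ be a minimizer and suppose that $|u_j|_2<a_j$. If (A) holds, Lemma \ref{L-bump} provides $w$ with $J(we_j)<0$ and with $|w|_2^2=c_1(F_j(t)/t^{2_\#})^{-N/2}$ as small as we like. The pair $u$, $we_j$ then violates Lemma \ref{L-basic} (ii). If (B) holds, then $u_j\ne0$ because $m(a)<m(a-a_je_j)$, and $\lambda_j=0$ because the $j$-th constraint is inactive. This contradicts Theorem \ref{T-3} (a).

Hence every minimizer lies in $\cS$. In particular $0$ is not a minimizer, so $m(a)<0$. By Theorem \ref{T-1} (a), $(|u_1|,\dots,|u_M|)$ is a ground state with positive components.

Assume (S), and suppose that \eqref{e-bind} fails for some $I$. Take $u,v$ as at the end of the proof of Theorem \ref{T-1}, and fix $y$ with $|y|$ large. Then $u+v^y$ is a minimizer, so all its components are positive. By (S), \eqref{e-point} is strict for large $|x|$. Therefore $J(u+v^y)<J(u)+J(v)=m(a)$, which is absurd. So \eqref{e-bind} holds, and Theorem \ref{T-1} (b) applies.

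Finally, assume \eqref{e-new}; we argue as in \cite[Lemma 2.3]{Sch}. By the definition of $C_*$, there exists $w\in\cC_c^\infty(\rn)$ with $|w|_2=a_j$ and $\frac12|\nabla w|_2^2<\eta_j|w|_{2_\#}^{2_\#}$. Then $J(t^{N/2}w(t\,\cdot)e_j)<0$ for small $t>0$. Thus $m(a_je_j)<0$, and $m(a)<m(a-a_je_j)$ by Lemma \ref{L-basic} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-1}]
Since $m\le0$, \eqref{e-bind} with $I=\{j\}$ implies (B). Now apply Theorems \ref{T-2} and \ref{T-1} (b).
\end{proof}

\begin{Rem}
Compactness extends to $\mathbb C^M$-valued minimizing sequences $\phi^n$, with $F(\phi):=F(|\phi_1|,\dots,|\phi_M|)$. Indeed, their moduli form a minimizing sequence, which converges up to a subsequence and translations. So the masses and $\int F(\phi^n)\,dx$ pass to the weak limit $\phi$, and $J(\phi)\ge m(a)$ forces $|\nabla\phi^n|_2\to|\nabla\phi|_2$. By the argument of \cite{CL}, the set of ground states is then orbitally stable, provided the associated Cauchy problem is globally well posed and conserves the masses and the energy.
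\end{Rem}

\section{On the sharpness of the assumptions}\label{S-sharp}

\begin{proof}[Proof of Theorem \ref{T-4} (a)]
Let $f(t):=|t|^{2_\#}/(1+|t|^{2_\#})$, $2<p<2_\#$, and
\[
F(s):=|s_1|^p+\eta f(s_2)+\eta f(s_1)f(s_2)^2.
\]
The required properties are immediate, except perhaps $\eta_0=\eta$. For this, note that as $s\to0$ the quotient $F(s)/|s|^{2_\#}$ tends to $\infty$ in the region $|s_1|\ge\eps|s_2|$, while elsewhere it is at least $\eta(1+\eps^2)^{-2_\#/2}-o(1)$.

For $t\ne0$ we have $f(t)+f(t)^2<f(t)/(1-f(t))=|t|^{2_\#}$. Hence, if $u\in\cD$ and $u_2\ne0$,
\[
J(u)>J(u_1,0)+\bigl(\tfrac12-\eta C_*a_2^{4/N}\bigr)|\nabla u_2|_2^2\ge m(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4} (b)]
If $|a|$ is small, \eqref{e-fin} holds and $m(a_1,0)=m(0,a_2)=0$. As $F$ is supermodular, minimizers exist. It suffices to show, for $a_2\ge a_1$, that $m(a)<0$ and that every minimizer $u\ge0$ satisfies $|u_2|_2\le\Lambda a_1$. The constants below do not depend on $a$. Put
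\[
\gamma:=\frac N2(r_1+r_2-2)\in\Bigl[\frac{31}{16},2\Bigr[,\qquad q:=\frac{2r_1}{2_\#-r_2},\qquad\kappa:=2-q\in\Bigl]0,\frac1{4N}\Bigr],
\]
and note that $r_2<9/5$.

\emph{Step 1: scaling.} Write $u=a_1\ell^{N/2}w(\ell\,\cdot)$, where $\beta a_1^{r_1+r_2-2}\ell^{\gamma-2}=1$. Then $w$ is a minimizer for the radii $(1,a_2/a_1)$, with $\beta$ replaced by $1$ and $\nu_j$ by $\tilde\nu_j:=a_1^{4/N}\nu_j$. From now on $F$, $J$, and $\lambda$ refer to this problem. The quantities $\tilde\nu_j|w_j|_2^{4/N}\le\nu_ja_j^{4/N}$ are small, so the H\"older and Sobolev inequalities give
\begin{equation}\label{e-small}
\tilde\nu_j\int_{\rn}w_j^{4/N}z^2\,dx\le\frac14|\nabla z|_2^2\quad\text{for all }z\in\hrn.
\end{equation}

\emph{Step 2: a priori bounds.} Let $\alpha_1,\alpha_2>0$ satisfy $\alpha_1+\alpha_2\le2^*$ and $\alpha_1/2+\alpha_2/2^*\ge1$. Define $\rho\in[2,2^*]$ by $\alpha_1/\rho+\alpha_2/2^*=1$. Since $|w_1|_2\le1$,
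\begin{equation}\label{e-hold}
\int_{\rn}w_1^{\alpha_1}w_2^{\alpha_2}\,dx\le|w_1|_\rho^{\alpha_1}|w_2|_{2^*}^{\alpha_2}\le C|\nabla w|_2^{N(\alpha_1+\alpha_2-2)/2}.
\end{equation}
We have $r_1/2+r_2/2^*=1+(\gamma-r_2)/N\ge1+\kappa/2$. So \eqref{e-hold} applies to $(r_1,r_2)$, $(r_1-\kappa,r_2)$, and $(r_1,r_2-\kappa)$. In particular, $J(w)\ge\frac14|\nabla w|_2^2-C|\nabla w|_2^\gamma$. Since $\gamma<2$, a fixed spread-out test function in $\cD(1,1)$ shows that $J(w)\le-c$. Thus $|\nabla w|_2\le C$, and the Poho\v zaev identity yields
\begin{equation}\label{e-poho}
\lambda_1|w_1|_2^2+\lambda_2|w_2|_2^2=-2J(w)+\frac2N|\nabla w|_2^2\ge2c.
\end{equation}
Test the $j$-th equation with $w_j\max\{w_j,\eps\}^{-\kappa}$, and put $z:=w_j\max\{w_j,\eps\}^{-\kappa/2}$. By \eqref{e-small} and \eqref{e-hold},
\[
(1-\kappa)|\nabla z|_2^2+\lambda_j|z|_2^2\le\frac14|\nabla z|_2^2+C.
\]
Letting $\eps\to0$, we obtain $\lambda_j|w_j|_q^q\le C$ for $j=1,2$.

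\emph{Step 3: conclusion.} By \eqref{e-poho}, $\lambda_1\ge c$ or $\lambda_2|w_2|_2^2\ge c$. In the first case $|w_1|_q\le C$. Since $N\ge5$, the Hardy--Littlewood--Sobolev inequality shows that $(-\Delta+\lambda_2)^{-1}$ maps $L^{2N/(N+4)}$ into $L^2$, with a bound independent of $\lambda_2\ge0$. Hence
\[
|w_2|_2\le C|\partial_2F(w)|_{2N/(N+4)}\le C\tilde\nu_2|w_2|_2^{1+4/N}+C|w_1|_q^{r_1}|w_2|_2^{r_2-1}.
\]
The first term on the right is absorbed if $a_2$ is small, and $r_2<2$, so $|w_2|_2\le C$. In the second case we interpolate between $L^q$ and $L^{2^*}$. For some $t\in]0,1[$,
\[
|w_2|_2^2\le C|w_2|_q^{qt}\le C\lambda_2^{-t}\le C|w_2|_2^{2t},
\]
and again $|w_2|_2\le C$. This means that $|u_2|_2\le Ca_1$.
\end{proof}

For (c) and (d) we prescribe the minimizer and build $F$ around it. Fix $r\in]2,2_\#[$ and let $E(w):=\frac12|\nabla w|_2^2-\frac1r|w|_r^r$. Let $Q\in\hrn$ be the positive radial solution to $-\Delta Q+Q=Q^{r-1}$; its radial derivative is negative away from $0$. We use the stability estimate
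\begin{equation}\label{e-stab}
E(w)-E(Q)\ge c_0\inf_{y\in\rn}|w-Q^y|_2^2\quad\text{if }0\le w\in\hrn,\ |w|_2\le|Q|_2,
\end{equation}
with $c_0>0$. When $|w|_2=|Q|_2$, this is Weinstein's coercivity estimate near the translates of $Q$ \cite{Kwo,Wei}, combined with the compactness theorem of \cite{CL} away from them. The general case follows because $E(tw)\ge t^2E(w)$ for $t\in[0,1]$ and $E(Q)<0$.

\begin{proof}[Proof of Theorem \ref{T-4} (c) and (d)]
Let $\sigma:=4/N$ in case (c) and $\sigma:=p-2$ in case (d). In both cases $2/(N-2)<\sigma<1$. For $\kappa>0$ and $\tau\in]0,\infty]$, define the even function $P$ by
\[
P(0)=P'(0)=0,\qquad P''(t)=\kappa\min\{|t|,\tau\}^\sigma.
\]
Fix a smooth nondecreasing $G$ on $[0,\infty[$ with $G(0)=0$ and $0\ne G'\in\cC_c^\infty(]0,Q(0)[)$. Then $G(Q)$ has compact support. Put $V_0:=(-\Delta)^{-1}G(Q)>0$.

\emph{Step 1: construction.} Let $\varrho(x):=(1+|x|)^{-(N-2)(1+\sigma)}$. The exponent exceeds $N$ in modulus, so $(-\Delta)^{-1}\varrho\le C(1+|x|)^{2-N}$. Take $A$ with $G(Q)\le A\varrho$. Since $P'(t)\le\kappa t^{1+\sigma}$ for $t\ge0$, the function $2A(-\Delta)^{-1}\varrho$ is a supersolution to
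\[
-\Delta V=G(Q)+P'(V)
\]
if $\kappa$ is small. Monotone iteration from $V_0$ gives a radial solution $V\in\cC^1(\rn)\cap\hrn$ with
\begin{equation}\label{e-V}
V_0\le V\le C(1+|x|)^{2-N},
\end{equation}
where $C$ is independent of $\kappa$ and $\tau$. We can write $V=\Psi(Q)$, with $\Psi$ bounded on $]0,Q(0)]$ and of class $\cC^1$ in the interior. Let $\Gamma(t):=\int_0^tG'\Psi$. Choose a smooth nondecreasing $K$ on $[0,\infty[$ that vanishes near $0$ and satisfies $K(t)\le t$, with equality for $t\ge\min_{\operatorname{supp}G(Q)}V_0$. Define
\[
F(s):=\frac{|s_1|^r}r-\eps^2\Gamma(|s_1|)+\eps^2P(s_2/\eps)+\eps^2G(|s_1|)K(|s_2|/\eps).
\]
For small $\eps>0$, $F$ has the form \eqref{e-forma} and satisfies (F0)--(F2) and $\eta_1=\infty$. Moreover, $\eta_\infty=0$ if $\tau<\infty$ or $\sigma<4/N$. Observe that $-\Delta(\eps V)=\partial_2F(Q,\eps V)$.

\emph{Step 2: a criterion.} Let $b\ge|V|_2$, and suppose that there exists $c_1>0$ such that
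\begin{equation}\label{e-crit}
\int_{\rn}\frac12P''(V)h^2+P(h)\,dx\le\Bigl(\frac12-c_1\Bigr)|\nabla h|_2^2\quad\text{whenever }|V+h|_2\le b.
\end{equation}
We claim that, for small $\eps$, the only nonnegative minimizers for $a=(|Q|_2,\eps b)$ are the translates of $(Q,\eps V)$.

We have $J(w,\eps v)=E(w)+\eps^2B(w,v)$ for $w,v\ge0$, where
\[
B(w,v):=\int_{\rn}\frac12|\nabla v|^2+\Gamma(w)-G(w)K(v)-P(v)\,dx.
\]
Let $0\le(w,\eps v)\in\cD$. After a translation, the infimum in \eqref{e-stab} is attained at $y=0$. Put $k:=w-Q$ and $h:=v-V$. Using $K(v)\le v$, $G(Q)K(V)=G(Q)V$, and the equation for $V$, we get
\[
\begin{split}
B(w,v)-B(Q,V)\ge{}&\frac12|\nabla h|_2^2-\int_{\rn}\bigl(G(w)-G(Q)\bigr)h\,dx\\
&-\int_{\rn}\int_Q^wG'(t)\bigl(\Psi(Q)-\Psi(t)\bigr)\,dt\,dx\\
&-\int_{\rn}P(V+h)-P(V)-P'(V)h\,dx.
\end{split}
\]
The function $G(w)-G(Q)$ is bounded by $C|k|$ and vanishes outside a set of measure at most $C$. So the first integral is at most $C|k|_2|\nabla h|_2$. The second is at most $C|k|_2^2$, because $|\Psi(t')-\Psi(t)|\le C|t'-t|$ for $t\in\operatorname{supp}G'$ and $t'\in]0,Q(0)]$. Since $P''$ is subadditive, Taylor's formula bounds the third by the left-hand side of \eqref{e-crit}. Therefore
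\[
J(w,\eps v)-J(Q,\eps V)\ge(c_0-C\eps^2)|k|_2^2+\frac{c_1}2\eps^2|\nabla h|_2^2,
\]
with $C$ independent of $\eps$. The claim follows.

\emph{Step 3: two estimates.} Since $(N-2)\sigma>2$, \eqref{e-V} and Hardy's inequality give
\begin{equation}\label{e-hardy}
\int_{\rn}P''(V)h^2\,dx\le\vartheta|\nabla h|_2^2,
\end{equation}
where $\vartheta\to0$ as $\kappa\to0$, and also as $\tau\to0$ for fixed $\kappa$. Next, let $d\in]0,1]$ with $d<(N-4)/2$, and define $\ell$ by $1/\ell=1/2-d/N$. By \eqref{e-V}, $V$ is bounded in the dual of $L^\ell$, uniformly in $\kappa$ and $\tau$. If $|V+h|_2\le b$, the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{e-mass}
|h|_2^2\le b^2-|V|_2^2-2\int_{\rn}Vh\,dx\le b^2-|V|_2^2+C|h|_2^{1-d}|\nabla h|_2^d.
\end{equation}

\emph{Step 4: proof of (d).} Take $\tau=\infty$, $b=|V|_2$, and $d=2/\sigma-N/2$. The assumptions on $p$ say exactly that this $d$ is admissible. By \eqref{e-mass}, $|h|_2^{1+d}\le C|\nabla h|_2^d$, whence
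\[
\int_{\rn}P(h)\,dx\le C\kappa|h|_2^{\sigma(1+d)}|\nabla h|_2^{N\sigma/2}\le C\kappa|\nabla h|_2^2.
\]
Together with \eqref{e-hardy}, this gives \eqref{e-crit} for small $\kappa$. By Step 2, up to translations and signs $(Q,\eps V)\in\cS$ is the only minimizer, and it has $\lambda_2=0$. Clearly $F_2(t)=c|t|^p$ and $\eta_0=\infty$.

\emph{Step 5: proof of (c).} Here $P(t)\le\eta|t|^{2_\#}$, with equality near $0$, where $\eta:=\kappa/((1+\sigma)(2+\sigma))$. Define $b_*$ by $2\eta C_*b_*^{4/N}=1$. Fix $\kappa$ so small that $b_*\ge|V|_2$ for every $\tau$, and put $b^2:=b_*^2+\frac12|V_0|_2^2$.

Let $|V+h|_2\le b$, so that $|h|_2\le2b$. By \eqref{e-mass} and $V\ge V_0$, there exists $\rho>0$, independent of $\tau$, such that $|\nabla h|_2\le\rho$ implies $|h|_2^2\le b_*^2-\frac14|V_0|_2^2$. For such $h$,
\[
\int_{\rn}P(h)\,dx\le\eta C_*|h|_2^{4/N}|\nabla h|_2^2\le\Bigl(\frac12-2c_1\Bigr)|\nabla h|_2^2,
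\]
with $c_1\in]0,1/8]$ independent of $\tau$. If instead $|\nabla h|_2>\rho$, then
\[
\int_{\rn}P(h)\,dx\le\frac12\kappa\tau^\sigma|h|_2^2\le2\kappa\tau^\sigma b^2\rho^{-2}|\nabla h|_2^2.
\]
In view of \eqref{e-hardy}, \eqref{e-crit} holds for small $\tau$. By Step 2, every minimizer has $|u_2|_2=\eps|V|_2<a_2$. On the other hand $\eta_2=\eps^{-4/N}\eta$, so $2\eta_2C_*a_2^{4/N}=(b/b_*)^{4/N}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4} (e)]
Let $g(t):=t^2e^{-t^2}$, which decreases on $[1,\infty[$. For $\tau\in]0,1]$ set
\[
F(s):=\frac{s_1^4+s_2^4}4+H(s),\qquad H(s):=\tau s_1^4\,g\Bigl(\frac{s_2}{\tau s_1^2}\Bigr),\qquad H(0,s_2):=0.
\]
We have $0\le H\le\tau s_1^4$, $|\partial_1H|\le C\tau|s_1|^3$, and $|\partial_2H|\le Cs_1^2$. Also, $H>0$ if $s_1s_2\ne0$. So $F$ has all the stated properties. Suppose that $u\ge0$ is a minimizer. We reach a contradiction for small $\tau$. The constants below depend only on $a$.

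Let $E(w):=\frac12|w'|_2^2-\frac14|w|_4^4$ and $m_j:=\inf_{|w|_2\le a_j}E<0$. The Gagliardo--Nirenberg inequality and $J(u)\le0$ give $\|u\|_{H^1}\le C$. Then
\[
E(u_1)+E(u_2)-C\tau\le J(u)\le m_1+m_2,
\]
so $E(u_j)\le m_j/2$ for small $\tau$. Hence $|u_j|_2\ge c$ and $|u_j|_\infty\ge c$. Testing the first equation with $u_1$, we find $|\lambda_1|\le C$, and so $|u_1''|\le Cu_1$. Thus $u_1>0$. The function $\omega:=u_1'/u_1$ is defined on all of $\R$ and satisfies $\omega'\le C-\omega^2$. This forces $\omega^2\le C$, since otherwise $\omega$ would blow up forwards or backwards. Consequently $\phi:=\tau u_1^2$ satisfies
\begin{equation}\label{e-harn}
0<\phi\le C\tau,\qquad|\phi'|\le C\phi.
\end{equation}

Let $Y$ be the connected component of $\{u_2>2\phi\}$ that contains a given maximum point of $u_2$. The H\"older seminorm of $u_2$ of order $1/2$ is at most $C$. So, for small $\tau$, $Y$ contains an interval of length $4\ell$ on which $u_2\ge c$, where $\ell>0$ is independent of $\tau$. Define on $Y$
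\[
\zeta:=\max\{1,\,2-\operatorname{dist}(\cdot,\R\setminus Y)/\ell\},\qquad\Theta:=\int_Y\phi^2\,dx\in]0,C\tau^2],
\]
with $\zeta=1$ if $Y=\R$. By \eqref{e-harn}, $\phi^2\le C\Theta$ at the finite endpoints of $Y$, and $\int_{\{\zeta=1\}}\phi^2\,dx\ge c\Theta$.

We now split $u_2$ into two functions of $H^1(\R)$. Let $z:=\zeta\phi$ on $Y$ and $z:=u_2$ elsewhere. Let $h:=u_2$ on $Y$, and extend $h$ affinely to $0$ across a unit interval at each finite endpoint. The squared $H^1$ norms of $z$ on $Y$ and of $h$ outside $Y$ are at most $C\Theta$. Hence
\[
E(z)+E(h)\le E(u_2)+C\Theta,\qquad|z|_2^2+|h|_2^2\le|u_2|_2^2+C\Theta.
\]
Since $|h|_2\ge c$, we can pass to $\tilde h:=(1-C'\Theta)h$ so that $|z|_2^2+|\tilde h|_2^2\le a_2^2$ and $E(\tilde h)\le E(h)+C\Theta$.

Finally, $H(u_1,t)=\tau^{-1}\phi^2g(t/\phi)$, and $g(u_2/\phi)\le g(2)\le g(\zeta)$ on $Y$. Therefore
\[
\int_\R H(u_1,z)-H(u)\,dx\ge\frac{g(1)-g(2)}\tau\int_{\{\zeta=1\}}\phi^2\,dx\ge\frac c\tau\Theta.
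\]
Altogether, $J(u_1,z)+J(0,\tilde h)\le m(a)+(C-c/\tau)\Theta$. For small $\tau$ this contradicts Lemma \ref{L-basic} (ii).
\end{proof}

\end{document}
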